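\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\cR{{\mathcal R}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{claimproof}{\par\noindent{\it Proof.}}{\hfill$\blacksquare$\par\medskip}

\title[Analytic continuation of complex powers]
{Analytic continuation for complex powers and analytic subgroups of semi-abelian varieties}
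\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex power functions that have Wilkie's analytic continuation property:
it holds for $z^{\lambda}$ if and only if $\lambda$ is real or imaginary quadratic.
We also prove the property for a class of analytic subgroups of semi-abelian varieties
that contains all analytic subgroups of abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cR$ be an o-minimal expansion of the real field in a countable language, and identify $\C$ with $\R^{2}$.
A point $a\in\C^{n}$ is {\it generic} if every $0$-definable holomorphic function that vanishes at $a$ vanishes identically near $a$.
A segment $\gamma(s)=a+s\omega$, $0\leq s\leq 1$, is generic if all its points are.
Following Wilkie \cite{w24}, we say that $\cR$ has the {\it analytic continuation property} (ACP) if,
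for every generic segment $\gamma$, every $0$-definable holomorphic germ at $\gamma(0)$
extends to a $0$-definable holomorphic function on a neighborhood of $\gamma([0,1])$.
For the real field this is the fact that algebraic functions are singular only at non-generic points.
For a transcendental implicit function, the difficulty is that a branch may pass through infinitely many sheets in finite time.

In \cite{w24}, Wilkie proposed the ACP as a route to Zilber's conjecture that the complex exponential field is {\it quasiminimal},
i.e.\ that its definable subsets of $\C$ are countable or cocountable.
He proved that the ACP implies the quasiminimality of the complex field expanded by all closed, locally $0$-definable complex submanifolds.
In particular, Dembner's entire function violating quasiminimality \cite{dem} gives a structure without the ACP.

The simplest transcendental functions on which to test the property are the powers $z^{\lambda}$.
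Wilkie treated $z^{i}$ (see the last section of \cite{w24} and the introduction of \cite{gk}).
Gallinaro and Kirby \cite{gk} proved that the complex field with all multivalued powers is quasiminimal.
Their proof follows the strategy of \cite{bk}. It finds some solution of a system of equations for each generic value of the parameters,
and does not tell whether a given solution can be continued.
As far as we know, the ACP has been open for powers beyond the case treated by Wilkie.

In this paper, we decide it for every set of exponents.
For a countable set $\Lambda\subset\C$, let $\R_{\Lambda}$ be the real field expanded by the principal branches of $z^{\lambda}$, $\lambda\in\Lambda$,
restricted to a small square around $1$ with rational vertices.

\begin{thm}\label{main powers}
Let $\Lambda\subset\C$ be a countable set and $K$ the field generated by $\Lambda$ and its complex conjugate.
\begin{enumerate}
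\item[\rm (1)] If $K\subset\R$, or if $K$ is imaginary quadratic, then $\R_{\Lambda}$ has the ACP.
\item[\rm (2)] Otherwise the ACP fails for $\R_{\Lambda}$, and for every o-minimal expansion of $\R_{\Lambda}$ in a countable language.
\end{enumerate}
In particular, $\R_{\{\lambda\}}$ has the ACP if and only if $\lambda$ is real or imaginary quadratic.
\end{thm}

\begin{rmk}
The case $K=\Q(i)$, and the idea of approaching it through valuations, are due to Wilkie.
Part (2) shows that his route to Zilber's conjecture is already blocked by the single function $z^{i\sqrt{2}+1+\sqrt{3}}$.
It does not decide that conjecture.
\end{rmk}

The real case is part of a more general statement.
Let $G$ be a complex semi-abelian variety with maximal torus $T=(\C^{*})^{r}$.
Its Lie algebra is a direct sum of real subspaces $\fg=\fk\oplus\fa$, where $\fk$ is spanned by the periods and $\fa=\R^{r}\subset\Lie T$.
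For a complex subspace $L\subset\fg$, we say that the pair $(G,L)$ is {\it of real type} if
\[
L=(L\cap\fk)\oplus(L\cap\fa).
\]
When $G$ is a torus, this means that $L$ is defined over $\R$. When $G$ is an abelian variety, it is no condition.
For a countable set $\cL$ of pairs, let $\R_{\cL}$ be the real field expanded by the germs of the groups $\exp(L)$ and by countably many constants
(see Definition \ref{def RL}).

\begin{thm}\label{main semiab}\
\begin{enumerate}
\item[\rm (1)] If $\cL$ is a countable set of pairs of real type, then $\R_{\cL}$ has the ACP.
\item[\rm (2)] Expand the complex field by all sets $\exp(Z)$, read in affine charts of $G$,
where $(G,L)$ is of real type, $Y\subset G$ is a closed subvariety, and $Z$ is an irreducible component of the analytic set $L\cap\exp^{-1}(Y)$.
This structure is quasiminimal.
\end{enumerate}
\end{thm}

\begin{rmk}
For real powers, what (2) adds to \cite{gk} is that each irreducible component is named separately.
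\end{rmk}

Both results on pairs of real type rest on the following finiteness theorem, in which no genericity is assumed.

\begin{thm}\label{main winding}
Let $(G,L)$ be of real type and $W\subset\R\times\R^{m}\times G$ a semialgebraic set.
There is a constant $C$ with the following property.
Let $(y,z)\colon I\longrightarrow\R^{m}\times\fg$ be a continuous map on an interval such that $z(I)$ lies in a translate $c+L$.
Suppose that, for every $s\in I$, $(y(s),z(s))$ is an isolated point of
\[
\{(y',z')\in\R^{m}\times(c+L)\mid (s,y',\exp z')\in W\}.
\]
Then the projection of $z(I)$ to $\fk$ has diameter at most $C$.
\end{thm}

\begin{rmk}
For example, take a system of equations that are finite sums of monomials with real exponents, and move its complex coefficients along a semialgebraic path.
Then the arguments of an isolated solution change by a bounded amount.
Khovanskii's theorem \cite{kho} bounds the number of non-degenerate solutions once the arguments are confined; here the confinement is the conclusion.
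The hypothesis on $L$ cannot be dropped, as $s^{i}$ shows for $s\to0$.
\end{rmk}

We collect definitions and known results in \S\ref{sec:prelim}.
In \S\ref{sec:walk}, we show that a definable function cannot keep increasing along a bounded walk with finitely many possible steps.
From this we deduce Theorem \ref{main winding} in \S\ref{subsec:winding}.
Theorems \ref{main semiab} and \ref{main powers}(1) are proved in \S\ref{subsec:acp}.
In \S\ref{sec:failure}, we construct the branch that proves Theorem \ref{main powers}(2).

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

``Definable'' allows parameters and ``$0$-definable'' does not.
A germ is $0$-definable if it has a $0$-definable representative.
For cell decomposition, uniform finiteness and dimension, see \cite{vdd}.
\begin{description}
\item[$\LD(A)$] For $A\subset\C$, the set of values of $0$-definable holomorphic functions at tuples from $A$.
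\item[$k$] The field $\LD(\emptyset)$ of $0$-definable complex numbers. It is countable, algebraically closed and stable under conjugation.
\item[$z_{\fk},z_{\fa}$] The components of $z\in\fg=\fk\oplus\fa$.
\item[$D\log x$] For $G$ defined over $k$, a $k$-derivation $D$ of a field $E$ and $x\in G(E)$, the logarithmic derivative of $x$.
It lies in $\Lie G(E)$ and is additive in $x$. We write $D\log x\in L$ if it lies in the $E$-span of a $k$-basis of $L$.
\item[$\cU$] A fixed non-principal ultrafilter on the positive integers.
\item[$\Log$] The principal branch of the logarithm.
\end{description}

\subsection{Local definability}

The operator $\LD$ is a pregeometry on $\C$, and its independent tuples are the generic points \cite{w08,w24}.

\begin{lem}[cf.\ \cite{w08}]\label{derivations}
Let $b\in\C^{n}$ be generic. There are $k$-derivations $\partial_{1},\dots,\partial_{n}$ of $\C$ with $\partial_{i}b_{j}=\delta_{ij}$ and
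\begin{equation}\label{chain rule}
\partial_{i}(H(c))=\sum_{j}\frac{\partial H}{\partial x_{j}}(c)\,\partial_{i}c_{j}
\end{equation}
for every $0$-definable holomorphic function $H$ and every $c$ in its domain.
\end{lem}
\begin{proof}
Extend $b$ to a basis of the pregeometry.
Every complex number is $F(b,b')$ for a tuple $b'$ of other basis elements and a $0$-definable holomorphic $F$.
Let $\partial_{i}$ send it to the $i$-th partial derivative of $F$ at $(b,b')$.
This is well defined because tuples of distinct basis elements are generic, and (\ref{chain rule}) is the chain rule.
\end{proof}

\begin{defn}\label{def RL}
Let $\cL$ be a countable set of pairs $(G,L)$.
For each pair, choose algebraic local coordinates $(x',x'')$ at the identity in which the local subgroup with Lie algebra $L$ is the graph $x''=h(x')$ of a holomorphic map.
Then $\R_{\cL}$ denotes the real field expanded by the restrictions of these maps $h$ to small rational boxes,
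and by any countable set of constants for which all $G$, $L$ and $(x',x'')$ are defined over $k$.
\end{defn}

This is a reduct of $\R_{\rm an}$, so it is o-minimal.
The pairs $(\G_{m}^{2},\C\cdot(1,\lambda))$, $\lambda\in\Lambda$, give $\R_{\Lambda}$.

\begin{rmk}\label{rmk leaves}\
\begin{enumerate}
\item For every $z_{0}\in L$, the image under $\exp$ of the germ of $L$ at $z_{0}$ is $0$-definable.
Indeed, it is obtained from the corresponding germ for $z_{0}/N$, with $N$ large, by multiplication by $N$.
Likewise, if the principal germ of $z^{\lambda}$ at $1$ is $0$-definable, then so is every germ of $z^{\lambda}$.
\item In any $\cR$, the exponents $\lambda$ with this property form a field stable under conjugation.
To see this, use products, quotients, compositions, inverse functions and Schwarz reflection.
\item For an imaginary quadratic field $K$, we say that $(G,L)$ is {\it of type $K$} if $G$ is a torus and $L$ is defined over $K$.
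The pairs of type $K$ are closed under products and complex conjugation, and so are the pairs of real type.
\end{enumerate}
\end{rmk}

\subsection{Results on o-minimal structures}

We rely on three known theorems.

\begin{thm}\label{known}\
\begin{enumerate}
\item[\rm (1)] {\rm (Wilkie \cite{w08}; see also \cite{jkls}.)}
Let $\cR$ be the real field expanded by the restrictions to rational boxes of a countable set $\mathcal F$ of holomorphic functions, constants being allowed.
Every $0$-definable holomorphic germ at a generic point is obtained from $\mathcal F$ and polynomials over $\Q(i)$
by finitely many Schwarz reflections, differentiations, compositions and extractions of implicit functions.
\item[\rm (2)] {\rm (Marker--Steinhorn \cite{ms}.)}
Let $S_{1},S_{2},\dots$ be members of one definable family of subsets of $\R^{d}$ in an o-minimal expansion of the real field.
Then $\{x\mid x\in S_{\nu}\text{ for $\cU$-almost all }\nu\}$ is definable.
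\item[\rm (3)] {\rm (van den Dries--Macintyre--Marker \cite{dmm}.)}
The structure $\R_{\rm an,exp}$ is o-minimal.
Every model of the theory of $\R_{\rm an}$ embeds over $\R$ into a Hahn field $\R((\Gamma))$ with $\Gamma$ divisible,
in which restricted analytic functions are evaluated by their Taylor series.
\end{enumerate}
\end{thm}

Part (1) lets us replace a definable germ by a leaf of an algebraic foliation.

\begin{lem}\label{normal form}
Let $F$ be a holomorphic germ at a generic point $a\in\C^{n}$, $0$-definable in $\R_{\cL}$.
There are a finite product $(G,L)$ of members of $\cL$ and their conjugates, a smooth affine variety $X$,
morphisms $t\colon X\longrightarrow{\mathbb A}^{n}$ and $g\colon X\longrightarrow G$,
and commuting vector fields $V_{1},\dots,V_{n}$ on $X$, all defined over $k$, such that:
\begin{enumerate}
\item[\rm (1)] $V_{i}t_{j}=\delta_{ij}$, and at every point the $V_{i}$ span the space of tangent vectors that $dg$ maps into the translate of $L$;
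\item[\rm (2)] there is a holomorphic section $\phi$ of $t$ near $a$ such that $g\circ\phi=\exp z$ for a holomorphic germ $z$ with values in $L$,
and $F=f\circ\phi$ for some $f\in k[X]$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem \ref{known}(1), and use the chain rule to move all reflections and differentiations onto the maps $h$.
Naming the intermediate functions, we get $0$-definable germs $F=F_{1},\dots,F_{m}$ in the variables $t_{1},\dots,t_{n}$
that solve a system of $m$ equations with non-zero Jacobian with respect to $F_{1},\dots,F_{m}$.
Each equation is either polynomial over $k$, or says that one unknown is a derivative (of order $\geq0$) of a component of some $h$ or its reflection,
evaluated at other variables.

For each equation of the second kind, adjoin to $k(t,F_{1},\dots,F_{m})$ the coordinates of the corresponding point of the local subgroup.
We obtain a finite extension $E$, consisting of $0$-definable germs, and a point $g=\exp z\in G(E)$ of the product group, with $z$ taking values in $L$.

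On each factor, the translates of the given subspace are spanned by rational vector fields
$\partial/\partial x'_{j}+\sum_{l}r_{jl}\,\partial/\partial x''_{l}$ defined over $k$.
The derivatives of $h$ are obtained by applying these to $x''$.
Hence their values lie in $E$, and every $k$-derivation $D$ of $E$ with $D\log g\in L$ obeys the chain rule in all our equations.
If also $Dt=0$, the Jacobian condition gives $D=0$.
Differentiating the system shows that the $\partial/\partial t_{i}$ preserve $E$.
They therefore form a basis of the $E$-vector space of such derivations $D$.

Take for $X$ a sufficiently small affine model of $E$, and put $V_{i}=\partial/\partial t_{i}$.
Since $a$ is generic, every element of $E$ is holomorphic at $a$. Thus the inclusion $k[X]\subset E$ defines $\phi$.
\end{proof}

\section{Monotone walk lemma}\label{sec:walk}

Throughout this section we work in an arbitrary o-minimal expansion of the real field.
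Fix a finite set $\Delta\subset\R^{d}$.
A {\it walk} is a finite or infinite sequence $x_{0},x_{1},\dots$ with $x_{j+1}-x_{j}\in\Delta$ for all $j$.

\begin{lem}\label{walk lemma}
Let $f_{c}\colon Y_{c}\longrightarrow\R$ be a definable family of functions whose domains lie in one bounded subset of $\R^{d}$.
Then the walks in $Y_{c}$ along which $f_{c}$ is strictly increasing have length bounded independently of $c$.
\end{lem}
\begin{proof}
A function induces a total preorder on its domain.
We work with definable total preorders, because they survive passage to a limit.
Below, ``increasing'' means strictly increasing.

\begin{claim}\label{limit walk}
Let $(Y_{\nu},\preceq_{\nu})$ be members of one definable family of totally preordered subsets of a bounded set.
Let $x_{\nu,0},\dots,x_{\nu,\nu}$ be an increasing walk in $Y_{\nu}$, and put $x_{j}=\lim_{\cU}x_{\nu,j}$.
Then $(x_{j})_{j\geq0}$ is an increasing walk in some bounded definable totally preordered set.
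\end{claim}
\begin{claimproof}
Put $e_{\nu}=x_{\nu,0}-x_{0}$.
For fixed $j$, the difference $x_{\nu,j}-x_{\nu,0}$ takes finitely many values. So
\[
x_{\nu,j}=x_{j}+e_{\nu}\qquad\text{for $\cU$-almost all $\nu$.}
\]
Let $Y$ be the set of $x$ such that $x+e_{\nu}\in Y_{\nu}$ for almost all $\nu$.
Write $x\preceq x'$ if $x+e_{\nu}\preceq_{\nu}x'+e_{\nu}$ for almost all $\nu$.
Both are definable by Theorem \ref{known}(2), and $(Y,\preceq)$ has the required properties.
\end{claimproof}

By the claim, it is enough to show that no bounded definable totally preordered set contains an infinite increasing walk.
Suppose that $(Y,\preceq)$ contains such a walk $(x_{j})$, with $\dim Y$ minimal.
The set
\[
I=\{x\in Y\mid x\prec x_{j}\text{ for all large }j\}
\]
is definable by Theorem \ref{known}(2). For $a\in I$ put $I_{a}=\{x\in I\mid a\prec x\}$, and let
\[
Z=\bigcap_{a\in I}\overline{I_{a}}.
\]
This set is definable and contains every accumulation point of $(x_{j})$.
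Since $\bigcap_{j}I_{x_{j}}=\emptyset$, we have
\[
Z\subset\bigcup_{j}\bigl(\overline{I_{x_{j}}}\setminus I_{x_{j}}\bigr).
\]
Each set in this countable union is the frontier of a definable subset of $Y$, so it has dimension less than $\dim Y$.
Baire's theorem, applied to the cells of $Z$, gives $\dim Z<\dim Y$.

Now apply Claim \ref{limit walk} to the walks $x_{\nu},\dots,x_{2\nu}$.
The limit walk lies in $Z$. Restricting the new preorder to $Z$ contradicts the minimality of $\dim Y$.
\end{proof}

\section{Analytic continuation on semi-abelian varieties}

\subsection{Bounded winding}\label{subsec:winding}

\begin{proof}[Proof of Theorem \ref{main winding}]
Identify $\fk$ with $\R^{N}$ so that the period lattice is $\Z^{N}$, and put $Q=(-1,2)^{N}$.
The restriction of $\exp$ to $Q+\fa$ is definable in $\R_{\rm an,exp}$.
Let $\pi\colon\fg\longrightarrow\fg/L$ be the projection.
Since $(G,L)$ is of real type,
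\begin{equation}\label{direct sum}
\fg/L=\pi(\fk)\oplus\pi(\fa).
\end{equation}

For $\theta\in\fg/L$, let $S_{\theta}$ be the set of $(s,y,z)$ such that $(y,z)$ is an isolated point of
\[
\{(y',z')\mid z'\in Q+\fa,\ \pi(z')=\theta,\ (s,y',\exp z')\in W\}.
\]
The $S_{\theta}$ form a definable family.
Each has finite fibers over the $s$-axis, hence dimension at most one, hence a finite frontier.
Let $E_{\theta}\subset\R$ be the set of $s$-coordinates of the frontier points.
Its cardinality is bounded independently of $\theta$.
Let $f(\theta,l)$ be its $l$-th smallest element.

Take a path as in the theorem and any $s_{0}\in I$.
Given $s_{j}$, choose $m_{j}\in\Z^{N}$ with $z_{\fk}(s_{j})-m_{j}\in[0,1)^{N}$, and put $\theta_{j}=\pi(z(s_{j})-m_{j})$.
Let $s_{j+1}>s_{j}$ be the first time at which $z_{\fk}-m_{j}$ reaches $\partial Q$, if there is one.
For $s_{j}\leq s<s_{j+1}$, the point $(s,y(s),z(s)-m_{j})$ lies in $S_{\theta_{j}}$, but its limit at $s_{j+1}$ does not.
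Therefore $s_{j+1}=f(\theta_{j},l_{j})$ for some $l_{j}$.

As $\pi\circ z$ is constant, $\theta_{j+1}-\theta_{j}=\pi(m_{j}-m_{j+1})$. This belongs to a fixed finite subset of $\pi(\fk)$.
By (\ref{direct sum}), $\theta_{j}-\theta_{0}$ is the difference of the $\pi(\fk)$-components of $\theta_{j}$ and $\theta_{0}$,
so it lies in the bounded set $\pi(Q)-\pi(Q)$.
Thus $(\theta_{j}-\theta_{0},l_{j})$ is a walk in a fixed bounded set, and $(x,l)\mapsto f(\theta_{0}+x,l)$ is strictly increasing along it.
Lemma \ref{walk lemma} bounds the number of the $s_{j}$ in terms of $G$, $L$ and $W$.
Between consecutive times $s_{j}$, and after the last one, each coordinate of $z_{\fk}$ moves by at most $2$.
Since $s_{0}$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Continuation along generic segments}\label{subsec:acp}

\begin{prop}\label{no escape}
Let $X,t,g,V_{i}$ be as in Lemma \ref{normal form}, and let $\gamma(s)=a+s\omega$.
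Let $P\colon[0,s_{0})\longrightarrow X(\C)$ be an integral curve of $\sum\omega_{i}V_{i}$ with
$t(P(s))=\gamma(s)$ and $g(P(s))=\exp z(s)$, where $z(s)\in L$.
Suppose that $\gamma(s_{0})$ is generic and that one of the following holds:
\begin{enumerate}
\item[\rm (a)] $z_{\fk}$ is bounded;
\item[\rm (b)] $(G,L)$ is of type $K$ for an imaginary quadratic field $K$.
\end{enumerate}
Then $P$ stays in a compact subset of $X(\C)$.
\end{prop}
\begin{proof}
We show that for every $f\in k[X]$ and every $i$, we have $|V_{i}f(P(s))|\leq C|f(P(s))|$ for $s$ near $s_{0}$.
Gr\"onwall's inequality, applied to generators of $k[X]$, then gives the proposition.

Suppose instead that $s_{\nu}\to s_{0}$ and
\begin{equation}\label{blow up}
|V_{i}f(P(s_{\nu}))|>\nu\,|f(P(s_{\nu}))|.
\end{equation}
Let $P$ and $z$ now denote the points that this sequence defines over the ultrapower of $\R_{\rm an}$ by $\cU$.
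An element over the ultrapower is {\it finite} if it is bounded by a real number.
By Theorem \ref{known}(3), we may regard $P$ as a point over $\mathbb H=\C((\Gamma))$.
Let $v$ be the valuation of $\mathbb H$, with valuation ring $\cO$ and maximal ideal $\mathfrak m$.

\begin{claim}\label{factorization}
We can write $g(P)=\exp(\widetilde z)\cdot w$, where $\widetilde z$ is a finite point of $L$,
and $w=(w_{1},\dots,w_{e})$ is a point of a subtorus $T'\simeq\G_{m}^{e}$ of $T$ such that
$v(w_{1}),\dots,v(w_{e})$ are linearly independent over $\Q$.
\end{claim}
\begin{claimproof}
The characters $\chi$ of $T$ for which $d\chi(z_{\fa})$ is finite form a saturated subgroup $M$.
Let $T'$ be their common kernel and $\pi\colon\fg\longrightarrow\Lie(G/T')$ the projection.
Then $\pi(z_{\fa})$ is finite. In case (a), $\pi(z)$ is therefore finite.

In case (b), put $L'=\pi(L)$.
The space $L'\cap\overline{L'}$ is defined over $K$ and stable under conjugation, so it is defined over $\Q$.
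Hence the kernel of the real part on $L'$ is spanned over $\R$ by periods of $G/T'$.
As $\re\pi(z)$ is finite, $\pi(z)$ becomes finite after subtracting a (non-standard) period lying in $L'$.

In both cases, lift the resulting finite point of $\pi(L)$ to a finite point $\widetilde z$ of $L$.
Then $w=g(P)\exp(-\widetilde z)$ lies in $T'$.
A non-trivial character of $T'$ is the restriction of some $\chi\notin M$,
and $\log|\chi(w)|=d\chi(z_{\fa}-\widetilde z_{\fa})$ is not finite. So $v(\chi(w))\neq0$.
\end{claimproof}

Apply Lemma \ref{derivations} to $b=\gamma(s_{0})$, and let $\partial_{1},\dots,\partial_{n}$ act on $\mathbb H$ coefficientwise.
Choose linear maps $\ell_{j}\colon\Gamma\longrightarrow\Q$ with $\ell_{j}(v(w_{l}))=\delta_{jl}$, and define derivations
\[
E_{j}\Bigl(\sum c_{\alpha}x^{\alpha}\Bigr)=\sum\ell_{j}(\alpha)c_{\alpha}x^{\alpha}\qquad(j=1,\dots,e).
\]
Each derivation $D$ among the $\partial_{i}$ and $E_{j}$ kills $k$, satisfies $Du\in u\cO$ for all $u\in\mathbb H$, and commutes with infinite sums.

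Let $H$ be $0$-definable and holomorphic near a complex point $c$, and let $\varepsilon$ be a tuple from $\mathfrak m$.
Apply $D$ to the Taylor series of $H(c+\varepsilon)$.
On the coefficients, use (\ref{chain rule}) if $D=\partial_{i}$, and $E_{j}(\C)=0$ if $D=E_{j}$.
We find that $D$ obeys the chain rule for $H$ at $c+\varepsilon$.
By Remark \ref{rmk leaves}(1), this applies to local equations of the image of the germ of $L$ at the standard part of $\widetilde z$. Therefore
\begin{equation}\label{tangent}
D\log(\exp\widetilde z)\in L.
\end{equation}

Modulo $\mathfrak m$ we have
\[
\partial_{i}(t_{l}(P))\equiv\delta_{il},\qquad E_{j}(t_{l}(P))\equiv0,\qquad E_{j}(w_{l})/w_{l}\equiv\delta_{jl}.
\]
So the matrix of our $n+e$ derivations, applied to $t_{1}(P),\dots,t_{n}(P)$ and logarithmically to $w_{1},\dots,w_{e}$, is invertible over $\cO$.
Hence some $\cO$-linear combination $D$ of them satisfies $D(t_{l}(P))=\delta_{il}$ and $Dw_{l}=0$ for all $l$.
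By Claim \ref{factorization} and (\ref{tangent}), $D\log g(P)\in L$.
By Lemma \ref{normal form}(1), the tangent vector that $D$ defines at $P$ is $V_{i}(P)$. Thus
\[
V_{i}f(P)=D(f(P))\in f(P)\,\cO,
\]
which contradicts (\ref{blow up}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main semiab}(1) and Theorem \ref{main powers}(1)]
Suppose that the members of $\cL$ are all of real type, or all of type $K$.
Let $\gamma(s)=a+s\omega$ be a generic segment and $F$ a $0$-definable holomorphic germ at $a$.
Apply Lemma \ref{normal form}, and let $P$ be the integral curve of $\sum\omega_{i}V_{i}$ starting at $\phi(a)$.
Then $t(P(s))=\gamma(s)$ and $g(P(s))=\exp z(s)$ for a continuous path $z$ in $L$.

Let $N_{s}$ be the image under $\exp$ of the germ of $L$ at $z(s)$.
By Lemma \ref{normal form}(1), the germ of $g^{-1}(N_{s})$ at $P(s)$ contains the integral manifold of the $V_{i}$ and has the same tangent space.
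So the two coincide, and this germ is the image of a local section of $t$.
The section is $0$-definable by Remark \ref{rmk leaves}(1).
In particular, $(P,z)$ satisfies the hypothesis of Theorem \ref{main winding} for
\[
W=\{(s,x,g(x))\mid x\in X(\C),\ t(x)=\gamma(s)\}.
\]
So $z_{\fk}$ is bounded when $(G,L)$ is of real type.

In either case, Proposition \ref{no escape} shows that $P$ is defined on all of $[0,1]$.
The local sections patch to a section over a thin neighborhood of the segment.
Restrict it to a finite union of small rational boxes covering the segment, and compose with $f$.
This gives the required $0$-definable extension of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main semiab}(2)]
We adapt the back-and-forth argument of \cite[Theorem 1]{w24}.
Given a formula, choose $\cL$ and the constants so that $\cL$ contains the pairs in the formula,
and all its varieties, charts and parameters are defined over $k$.
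For tuples $c,c'$, write $c\sim c'$ if $c=\Phi(\gamma(0))$ and $c'=\Phi(\gamma(1))$,
where $\gamma$ is a generic segment in some $\C^{n}$ and $\Phi$ is a $0$-definable holomorphic map on a connected neighborhood of it.

Given such $c,c'$ and $d\in\C$, there is $d'$ with $(c,d)\sim(c',d')$.
If $d\in\LD(\gamma(0))$, this follows from the ACP.
Otherwise $(\gamma(s),d+s\omega)$ is a generic segment, as soon as $\omega$ avoids the countably many real curves
$s\mapsto(H(\gamma(s))-d)/s$ with $H$ holomorphic and $0$-definable.

By genericity, $\sim$ preserves polynomial equations over $k$.
Suppose that $\Phi(\gamma(0))=\exp z_{0}$ with $z_{0}\in Z$.
Let $N$ be a small $0$-definable representative of the image of the germ of $L$ at $z_{0}$.
The irreducible components of $N\cap Y$ are the closures of the connected components of its regular locus, so they are $0$-definable.
One of them passes through $\exp z_{0}$ and comes from $Z$.
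Its preimage $S$ under $\Phi$ is a $0$-definable analytic set through $\gamma(0)$.

If $S$ were not a neighborhood of $\gamma(0)$, then $\gamma(0)$ would be a regular point, of local dimension less than $n$, of $S$ or of one of its iterated singular loci.
That set would locally be the graph of a $0$-definable holomorphic map, contrary to genericity.
Hence $\Phi=\exp\zeta$ near $\gamma(0)$, where $\zeta$ is holomorphic with values in $Z$.
The logarithm $\zeta$ continues along $\gamma$ and stays in the closed analytic set $Z$. So $\Phi(\gamma(1))\in\exp(Z)$.

As $\sim$ is symmetric, it is a back-and-forth system, and it preserves our formula.
Any two points of $\C\setminus k$ are joined by two consecutive generic segments.
So the subset of $\C$ defined by the formula either lies in $k$ or contains $\C\setminus k$.
\end{proof}

\section{Failure of analytic continuation for the other exponents}\label{sec:failure}

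In this section, $K$ is neither real nor imaginary quadratic.
Then $K$ contains a non-zero purely imaginary number and an irrational real number.
So we can fix $\kappa,\kappa'>0$ with $i\kappa,i\kappa'\in K$ and $\kappa'/\kappa\notin\Q$.

\subsection{The system of equations}

Put $\Pi=(2\pi/\kappa)\Z$. For every $M$, the numbers $\tan\kappa'q$ with $q\in\Pi$ and $q>M$ are dense in $\R$. Define
\begin{gather*}
\psi(\sigma)=\Log(1-1/\sigma)-\Log(1+i)\qquad(\sigma\in\C\setminus[0,1]),\\
a(u)=\tan\kappa'u,\qquad b(v)=\tau+\tan\kappa'v,\\
A(u)=\psi\bigl(e^{2u}(t-a(u))\bigr),\qquad B(v)=\psi\bigl(e^{2v}(t-b(v))\bigr).
\end{gather*}
Note that $\psi(i)=0$, that $\im\psi$ is bounded, and that $\im\psi(\sigma)\leq-\pi/8$ for $|\sigma|\geq10$.
We consider the following system, with unknowns $(u,v)$ and parameters $(\tau,t)$:
\begin{equation}\label{system}
\begin{aligned}
\sin\kappa v\cdot\sin\kappa(v-A(u))&=e^{-12(u+v)},\\
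\sin\kappa u\cdot\sin\kappa(u-B(v))&=e^{-12(u+v)}.
\end{aligned}
\end{equation}
A solution is {\it regular} if the Jacobian with respect to $(u,v)$ is non-zero.
We always take $t=x+iy$ with $y>0$, and $(\tau,x)$ in
\[
\mathcal P=\{(\tau,x)\in\R^{2}\mid |x|<1,\ |x-\tau|<1\}.
\]
The system and $\mathcal P$ are invariant under $(\tau,t,u,v)\mapsto(-\tau,t-\tau,v,u)$.
So each statement below has a mirror image with $u$ and $v$ exchanged.

As $y$ decreases, our solution will alternate between two kinds of motion:
$u$ rests near a point of $\Pi$ while $v$ grows, and then $v$ rests while $u$ grows.
The next lemma turns approximate solutions of this kind into exact ones.

\begin{lem}\label{rouche}
For every $C>1$, the following holds when $y$ is small enough.
Let $u_{0}\in\Pi$, $A_{0}=A(u_{0})$ and $v_{0}\in\Pi\cup(A_{0}+\Pi)$.
Put $\epsilon=e^{-12(u_{0}+v_{0})}$ and $d=|\sin\kappa A_{0}|+|\epsilon|^{1/2}$.
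Let $\mathbb D$ be the bidisc of radius $y^{2}$ around $(u_{0},v_{0})$. Assume:
\begin{enumerate}
\item[\rm (i)] $|\epsilon|\leq Cy^{6}$ and $|\im B(v_{0})|\geq1/C$;
\item[\rm (ii)] $A$ and $B$ are holomorphic on $\overline{\mathbb D}$, with derivatives bounded by $C/y$;
\item[\rm (iii)] $v_{1}$ is a root of $\sin\kappa v\cdot\sin\kappa(v-A_{0})=\epsilon$ such that
\[
|v_{1}-v_{0}|\leq C|\epsilon|^{1/2},\qquad|\sin\kappa(2v_{1}-A_{0})|\geq d/C.
\]
\end{enumerate}
Then {\rm(\ref{system})} has exactly one solution in $\mathbb D$ with $|v-v_{1}|\leq y|\epsilon|^{1/2}$.
It is regular and equals $(u_{0},v_{0})+O(y^{3})$.
If $|\im A_{0}|\geq1/C$, it is the only solution in $\mathbb D$.
\end{lem}
\begin{proof}
By (i) and (ii), $|\sin\kappa(u-B(v))|$ is bounded below on $\overline{\mathbb D}$.
By Rouch\'e's theorem, for each $v$ the second equation has a unique root $u(v)$.
This root is simple, and $u(v)=u_{0}+O(|\epsilon|)$. The first equation becomes
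\[
\sin\kappa v\cdot\sin\kappa(v-A_{0})-\epsilon=O\bigl(|\sin\kappa v|\,|\epsilon|/y+|\epsilon|\,|v-v_{0}|+|\epsilon|^{2}\bigr).
\]
The left side has derivative $\kappa\sin\kappa(2v-A_{0})$ and bounded second derivative.
On the circle $|v-v_{1}|=y|\epsilon|^{1/2}$, its modulus is therefore $\gg dy|\epsilon|^{1/2}$, and $v_{1}$ is its only zero inside.
On the same circle, the right side is $O(d|\epsilon|/y)=O(dy^{2}|\epsilon|^{1/2})$.
Rouch\'e's theorem gives a unique root, which is simple, and hence a regular solution.
If $|\im A_{0}|\geq1/C$, the same argument applies on the circle $|v-v_{0}|=y^{2}$.
\end{proof}

By uniqueness, the solution depends continuously on $y$ whenever $u_{0},v_{0},v_{1}$ do.

Fix a large number $p_{0}$, depending only on $\kappa'$; it is specified in the proof of Proposition \ref{switch}.
Choose $p\in\Pi$ with $p\geq p_{0}$ and $|a(p)|<1$, and take
\[
(\tau,x)=(0,a(p)),\qquad(u_{0},v_{0})=(p,\psi(ie^{2p}y)).
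\]
As $y\to0$, we have $\im v_{0}\to\pi/4$, $|\epsilon|\asymp y^{12}$ and $|e^{2v_{0}}(t-b(v_{0}))|\asymp y^{-2}$.
So Lemma \ref{rouche} gives a continuous family of regular solutions for $0<y\leq y_{*}$.
The solution at $y_{*}$ extends to a holomorphic solution $(u,v)$ for $(\tau,t)$ near $(0,a(p)+iy_{*})$.

Fix a small open disc $D_{0}\subset\mathcal P$ around $(0,a(p))$.
For $(\tau,x)\in D_{0}$, we continue this solution downward along $t=x+iy$ from $y=y_{*}$, as long as it stays regular.

\begin{defn}
A point $(\tau,x)\in D_{0}$ is {\it of type A} if the continuation exists for all $y>0$,
and there are $p,q_{0}\in\Pi$ with $p\geq p_{0}$, $x=a(p)$ and
\[
(u,v)=\bigl(p,\ q_{0}+\psi(ie^{2p}y)\bigr)+o(y^{2})\qquad(y\to0).
\]
Points {\it of type B} are defined by the mirror image of this condition.
\end{defn}

The center of $D_{0}$ is of type A. At a point of either type, $\max(\re u,\re v)\to\infty$ as $y\to0$.

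\subsection{Switching between the two types}

\begin{prop}\label{switch}
Let $(\tau_{0},x_{0})$ be of type A. For every $\tau_{1}$ close to $\tau_{0}$, the point $(\tau_{1},x_{0})$ is a limit of points $(\tau,x)$ of type B with $x<x_{0}$.
\end{prop}
\begin{proof}
Let $p,q_{0}$ be as in the definition. Implied constants may depend on them, but not on $\tau$, $y$ or the number $m$ below.
For large $m\in\Pi$, define real numbers $x,\rho,q,\tau$ by
\[
x+i\rho=x_{0}+\frac{e^{-2p}}{1-(1+i)e^{m}},\qquad q=q_{0}+m,\qquad\tau=x-\tan\kappa'q.
\]
Then
\begin{gather*}
\rho\asymp e^{-q},\qquad x_{0}-x=\rho(1+O(\rho)),\\
b(q)=x,\qquad\psi\bigl(e^{2p}(x+i\rho-x_{0})\bigr)=m.
\end{gather*}
By the density of the numbers $\tan\kappa'q$, it suffices to show that $(\tau,x)$ is of type B when $m$ is large and $\tau$ is close to $\tau_{0}$.

Let $y_{0}>0$ be small and independent of $m$. Define a continuous path by
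\[
(u_{0},v_{0})=
\begin{cases}
\bigl(p,\ q_{0}+\psi(e^{2p}(t-x_{0}))\bigr)&\text{if }\rho\leq y\leq y_{0},\\
(p,\ q)&\text{if }e^{-2q}\leq y\leq\rho,\\
\bigl(p+\psi(ie^{2q}y),\ q\bigr)&\text{if }0<y\leq e^{-2q}.
\end{cases}
\]
In the three cases, $|\epsilon|$ is comparable to $y^{12}$, $\rho^{12}$ and $(y/\rho)^{12}$ respectively. So $|\epsilon|\ll y^{6}$ throughout.

\begin{claim}\label{upper}
For $\rho^{3/2}\leq y\leq y_{0}$, Lemma \ref{rouche} applies with a root $v_{1}$ that is continuous in $y$.
\end{claim}
\begin{claimproof}
Put $s=y/\rho$. From the definition of $\psi$,
\[
A_{0}-m=-\Log\frac{1-is}{1-i}+O(|y-\rho|).
\]
The main term has imaginary part $\arctan s-\pi/4$, and its derivative at $s=1$ is $(-1+i)/2$.
Fix a small $\delta>0$.
For $|s-1|\geq\delta$, we have $|\im A_{0}|\gg1$.
For $|s-1|\leq\delta$, the ratio $(A_{0}-m)/(s-1)$ is close to $(-1+i)/2$.

Next we check that $|t-b(v_{0})|\gg y$.
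If $s\leq1$, then $t-b(v_{0})=iy$.
If $1<s\leq1+\delta$, then $b(v_{0})-x$ has argument close to $3\pi/4$, whereas $t-x=iy$.
If $s\geq1+\delta$, then $\im v_{0}\gg1$, so $\im b(v_{0})\gg1$.
As $|e^{2v_{0}}|\asymp\max(y,\rho)^{-2}$, it follows that
\[
|e^{2v_{0}}(t-b(v_{0}))|\gg\min(y_{0}^{-1},\rho^{-1/2}),
\]
which is large. This gives (i).

The functions $a'$ and $b'$ are bounded near our path.
So on $\mathbb D$, the quantities $e^{2u}(t-a(u))$ and $e^{2v}(t-b(v))$ change by a factor $1+O(y)$ and have logarithmic derivatives $O(1/y)$.
At the center, the first has negative real part and the second is large.
Since $d\psi=d\log\sigma/(\sigma-1)$, we get (ii).

For $|s-1|\geq\delta$, the equation in (iii) has a unique root $v_{1}=v_{0}+O(|\epsilon|)$, and it satisfies (iii).
Let $|s-1|\leq\delta$. The equation reads $\cos\kappa(2v-A_{0})=\cos\kappa A_{0}-2\epsilon$. It is solved by
\begin{gather*}
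2v_{1}=2q+(A_{0}-m)+\kappa^{-1}\arcsin S,\\
S^{2}=\sin^{2}\kappa A_{0}+4\epsilon(\cos\kappa A_{0}-\epsilon).
\end{gather*}
In the expression for $S^{2}$, the first term has argument close to $-\pi/2$ and the second has argument close to $0$.
So $|S^{2}|\asymp d^{2}$ and $|\arg S^{2}|\leq2\pi/3$.
Let $S$ be the square root with negative real part. It is continuous in $y$.
The real part of $\sin\kappa A_{0}$ is negative for $s>1$ and positive for $s<1$. Therefore
\[
S=\begin{cases}
\sin\kappa A_{0}+O(|\epsilon|^{1/2})&\text{if }s\geq1,\\
-\sin\kappa A_{0}+O(|\epsilon|^{1/2})&\text{if }s\leq1.
\end{cases}
\]
In both cases $v_{1}=v_{0}+O(|\epsilon|^{1/2})$. As $S=\sin\kappa(2v_{1}-A_{0})$, this proves (iii).
At $s=1\pm\delta$ the two definitions of $v_{1}$ agree.
\end{claimproof}

\begin{claim}\label{lower}
For $0<y\leq\rho^{3/2}$, the mirror image of Lemma \ref{rouche} applies with a root $u_{1}$ that is continuous in $y$.
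\end{claim}
\begin{claimproof}
Now put $s=e^{2q}y$. Then
\[
B_{0}=B(q)=\psi(is)=\Log\frac{1+i/s}{1+i}.
\]
This has imaginary part $\arctan(1/s)-\pi/4$, and its derivative at $s=1$ is $-(1+i)/2$.
So (iii) is proved as in Claim \ref{upper}.
Near $s=1$ we put $2u_{1}=2p+B_{0}+\kappa^{-1}\arcsin S$, where $S$ is now the square root with positive real part.
This gives $u_{1}=p+O(|\epsilon|^{1/2})$ for $s\geq1$, and $u_{1}=p+B_{0}+O(|\epsilon|^{1/2})$ for $s\leq1$.

It remains to locate $\sigma=e^{2u_{0}}(t-a(u_{0}))$.
Fix a small $\delta'>0$. Since $|a(p)|<1$, it can be taken to depend only on $\kappa'$.
Suppose first that $|u_{0}-p|\leq\delta'$, and write
\[
t-a(u_{0})=(t-x_{0})+(a(p)-a(u_{0})).
\]
The first term is $-\rho(1+o(1))$ as $m\to\infty$. The second is zero or has argument close to $5\pi/4$.
So $|t-a(u_{0})|\gg\rho$, and $\sigma$ has argument between $7\pi/8$ and $3\pi/2$.
Hence $\im\psi(\sigma)\leq-\pi/8$.

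Suppose next that $|u_{0}-p|>\delta'$.
Then $\re u_{0}\geq p$, and $\im a(u_{0})\geq c$ for a constant $c>0$ depending only on $\kappa'$.
So $|\sigma|\geq ce^{2p}/2$. We choose $p_{0}$ so that $ce^{2p_{0}}\geq20$.
Then again $\im\psi(\sigma)\leq-\pi/8$.

This proves (i). In both cases $|t-a(u_{0})|\gg y$, so (ii) follows as in Claim \ref{upper}.
\end{claimproof}

The two claims give continuous families of regular solutions.
They agree at $y=\rho^{3/2}$, by the last assertion of Lemma \ref{rouche}.

We may take $y_{0}$ so small that the continuation for $(\tau_{0},x_{0})$ is within $y_{0}^{2}/2$ of $(p,q_{0}+\psi(ie^{2p}y_{0}))$ at height $y_{0}$.
If $(\tau,x)$ is close enough to $(\tau_{0},x_{0})$, then its continuation reaches height $y_{0}$ and lies in $\mathbb D$ there.
By the same uniqueness, it coincides there with the family we have constructed.
So it exists for all $y>0$, and
\[
(u,v)=\bigl(p+\psi(ie^{2q}y),\ q\bigr)+O(y^{3})\qquad(y\to0).
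\]
Since $x=b(q)$ and $q\geq p_{0}$, the point $(\tau,x)$ is of type B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main powers}(2)]
Let $\cR$ be an o-minimal expansion of $\R_{\Lambda}$ in a countable language.
Write (\ref{system}) in the unknowns $e^{u}$ and $e^{v}$.
It is then built from rational functions over $\Q(i)$ and branches of the powers with exponents $i\kappa$ and $i\kappa'$.
By Remark \ref{rmk leaves} and the implicit function theorem,
$e^{u}$ and $e^{v}$ are $0$-definable holomorphic functions of $(\tau,t)$ near the initial point.
After shrinking $D_{0}$, this holds at $(\tau,x+iy_{*})$ for all $(\tau,x)\in D_{0}$.

Enumerate as $H_{1},H_{2},\dots$ the non-zero $0$-definable holomorphic functions on connected open subsets of $\C^{2}$.
Let $Z_{j}$ be the closure of
\[
\{(\tau,x)\in\R^{2}\mid H_{j}(\tau,x+iy)=0\text{ for some }y\in\R\}.
\]
For all but finitely many $\tau$, the function $H_{j}(\tau,\cdot)$ has finitely many zeros. So $\dim Z_{j}\leq1$.
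Hence, for any line $\ell$, the set $Z_{j}\setminus\ell$ has only finitely many limit points on $\ell$.
By Proposition \ref{switch} and its mirror image, every neighborhood of a point of one type therefore contains a point of the other type outside $Z_{j}$.

Existence of the continuation down to a given positive height is an open condition on $(\tau,x)$.
So we can choose nested closed discs $D_{1}\supset D_{2}\supset\cdots$ in $D_{0}$, centered alternately at points of type B and of type A,
and heights $y_{j}\to0$, with the following properties.
The disc $D_{j}$ is disjoint from $Z_{j}$.
For every $(\tau,x)\in D_{j}$, the continuation reaches height $y_{j}$, and $\max(\re u,\re v)>j$ there.

Take $(\tau,x)\in\bigcap_{j}D_{j}$.
The segment from $(\tau,x+iy_{*})$ to $(\tau,x)$ is generic.
The germs $e^{u}$ and $e^{v}$ continue analytically along it up to, but excluding, its end point, and at least one of them is unbounded.
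That germ has no holomorphic extension to a neighborhood of the closed segment. So $\cR$ does not have the ACP.
\end{proof}

\end{document}
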